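\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
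\newcommand{\pclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}

\begin{document}

\title[Brill-Noether loci without vanishing hypotheses]{The dimension of Brill-Noether loci without vanishing hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_H$ be a moduli space of $H$-stable vector bundles of rank $r\ge 2$ on a smooth projective variety $X$, and let $W^k\subset M_H$ be the locus of bundles with at least $k$ independent sections. Costa and Mir\'o-Roig bounded the codimension of $W^k$ by $k(k-\chi)$, assuming that $H^i(E)=0$ for all $i\ge2$ and all $E\in M_H$. We remove this assumption on surfaces. For every polarized surface and all Chern classes, we give a numerical lower bound for the dimension of every component of $W^k$. It is the Brill-Noether number minus two explicit correction terms, and each of them is attained. For large discriminant, the original bound holds with no vanishing hypothesis when $k\ne r$, and it can fail by exactly $p_g(X)$ when $k=r$. In each dimension greater than two, it fails by an unbounded amount on a fixed variety, already for $r=2$ and $k=1$.
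\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with an ample divisor $H$. Denote by $M_H$ the moduli space of $H$-stable vector bundles on $X$ of rank $r\ge2$ with given Chern classes, and by $\chi$ their Euler characteristic. Brill-Noether theory studies the loci
\[W^k=\{E\in M_H\mid h^0(E)\ge k\}.\]
On a curve, its starting point is that every component of $W^k$ has dimension at least
\begin{equation}\label{CM}
\dim M_H-k(k-\chi).
\end{equation}
Here and below $k\ge\max\{1,\chi\}$, since for $0<k<\chi$ this number exceeds $\dim M_H$. Costa and Mir\'o-Roig \cite[Theorem 2.3]{CM} extended the bound to varieties of any dimension, together with the determinantal structure of $W^k$ and the inclusion $W^{k+1}\subset \operatorname{Sing}W^k$. They assume that $H^i(E)=0$ for all $i\ge2$ and all $E\in M_H$. On a surface with canonical divisor $K$, this holds if $c_1H\ge rKH$ \cite[Corollary 2.8]{CM}. As $W^k$ is empty for $c_1H\le0$, the range left open is $0<c_1H<rKH$, the analogue of the range of special divisors on a curve.

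Later work on surfaces has concentrated on rational, ruled and $K$-trivial ones; see \cite{CMT}, \cite{GLL}, the survey \cite{CHN}, and the recent results of Geiger and Kretschmer \cite{GK} on regular surfaces under positivity conditions on $-K$. The closest earlier result is due to Nugent \cite{Nu} (compare also \cite{BW}). He obtains the determinantal structure and the statement on singularities with no vanishing hypothesis. On a surface, however, his construction only bounds the codimension of $W^k$ at $E$ by $k(k-\chi+h^2(E))$. The purpose of this paper is to determine what becomes of (\ref{CM}) when the hypothesis is dropped.

\medskip
The paper is organized as follows. In section 2, $X$ is an arbitrary surface. Let $d$ be the expected dimension of $M_H$, let $\rho^k=d-k(k-\chi)$, and set
\begin{equation}\label{deltas}
\Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big),\qquad
\Delta_0=\chi(\cO_X)+\frac18\Big(\frac{(KH)^2}{H^2}-K^2\Big).
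\end{equation}
We prove (Theorem \ref{main}) that {\em every irreducible component of $W^k$ has dimension at least}
\[\rho^k-(k-1)t\quad\text{if }k<r,\qquad\qquad \rho^k-(k-1)t-p_g\quad\text{if }k\ge r,\]
{\em where $t$ is the least non-negative integer with $r(\Delta_0-\Delta)\le k+1+t+\frac1k$.} In particular, the term $(k-1)t$ disappears in all ranks at once when $\Delta\ge\Delta_0$. When $\Delta$ is large in terms of $(X,H,r)$, the bound (\ref{CM}) itself holds for all $k\ne r$ (Corollary \ref{large}). In section 3, we show that the term $p_g$ is attained in every rank, that the term $(k-1)t$ is attained for every $k\ge 2$ and every $t$, and that the constant $\Delta_0$ cannot be lowered in general. In section 4, we use instanton bundles to show that, in dimension at least three, no correction term depending only on $X$, $H$, $r$, $k$ and $\chi$ can repair (\ref{CM}).

The deformation theory of a bundle with a space $V$ of sections is due to He \cite{He}; on a surface it has higher obstructions. Mochizuki \cite{Mo} and Lin \cite{Li} showed that these vanish for stable maps $F\to E$ from a fixed sheaf, and the case $k=h^0(E)=1$ of our theorem follows from this point of view. We apply their idea to an extremal quotient $F$ of $V\otimes\cO_X$. Most of the work goes into the components contained in $W^{k+1}$. For these we adapt the Kempf-Lascoux method of pushing forward a Koszul complex \cite{La}, replacing the Grassmannian by a variety of submodules.

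\medskip
\noindent{\bf Notation:} Stability means slope stability. For a sheaf $G$ of positive rank on a surface we write $\deg G=c_1(G)H$ and $\mu(G)=\deg G/\rk G$, and we define $\Delta(G)$ as in (\ref{deltas}). We put $p_g=h^0(K)$ and $\chi(G,E)=\sum(-1)^i\dim\Ext^i(G,E)$. Algebras, modules and representations are finite dimensional over $\CC$, and $A^\times$ is the group of units of an algebra $A$. Boldface letters denote derived schemes or stacks \cite{TV}, and $\TT$ is the tangent complex. A derived scheme is {\em quasi-smooth} if $\TT$ is perfect of amplitude $[0,1]$ or, equivalently, if it is locally given by a Koszul complex on a smooth variety. Its virtual dimension is the rank of $\TT$.

\section{Dimension of the Brill-Noether loci on surfaces}

In this section we prove the lower bound on an arbitrary smooth projective surface $X$. We first fix the numerical invariants and establish three lemmas.

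\begin{definition}\label{numbers}
The {\bf expected dimension} of $M_H=M_{X,H}(r;c_1,c_2)$ is
\[d=2rc_2-(r-1)c_1^2-(r^2-1)\chi(\cO_X)+h^1(\cO_X),\]
so that $d=1+p_g-\chi(E,E)$ for $E\in M_H$. For $k\ge1$, the {\bf Brill-Noether number} is $\rho^k=d-k(k-\chi)$, and $t$ is the least non-negative integer such that
\[r(\Delta_0-\Delta)\le k+1+t+\tfrac1k .\]
\end{definition}

The constant $\Delta_0$ comes from the following estimate.

\begin{lemma}\label{bog}
Let $E\in M_H$, let $N$ be a semistable torsion free sheaf, and put $y=\mu(E)-\mu(N)$. Then
\[\chi(N,E)\le r\rk(N)\Big(\Delta_0-\Delta+\frac{y(y-KH)}{2H^2}\Big).\]
\end{lemma}

\begin{proof}
Let $x=c_1(E)/r-c_1(N)/\rk N$. By Riemann-Roch,
\[\frac{\chi(N,E)}{r\rk N}=\chi(\cO_X)+\frac12\Big(x-\frac K2\Big)^2-\frac{K^2}8-\Delta-\Delta(N).\]
Bogomolov's inequality gives $\Delta(N)\ge0$, and the Hodge index theorem gives $(x-K/2)^2\le (y-KH/2)^2/H^2$.
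\end{proof}

Next we need a substitute for Bott's theorem on Grassmannians. Let $A$ be an algebra and $U$ a right $A$-module. Let $U^\circ\subset U$ be a non-empty $A^\times$-invariant open subset whose elements have zero annihilator. The submodules $uA$ with $u\in U^\circ$ form an open subscheme $P$ of the projective scheme of submodules of $U$, and $U^\circ\to P$ is a principal $A^\times$-bundle. Thus $P$ is smooth and irreducible of dimension $p=\dim U-\dim A$.

A representation $T$ of $A^\times$ defines a vector bundle $\wt T=U^\circ\times^{A^\times}T$ on $P$. For the left module $A$ we get the tautological subbundle $\wt A\subset U\otimes\cO_P$. We call $T$ {\em polynomial of degree $j$} if its matrix coefficients are homogeneous polynomials of degree $j$ on $A$. A left $A$-module $L$ is polynomial of degree $1$, and $\det L$ is polynomial of degree $\dim L$.

\begin{definition}
A vector bundle $\cG$ on $P$ has {\bf level} $\le i$ if
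\[H^q(P,\det\wt A\otimes\cG\otimes\wt T)=0\]
for all $j\ge0$, all polynomial representations $T$ of degree $j$, and all $q>i+j$.
\end{definition}

This condition passes to extensions and to direct summands. Tensoring by $\wt T$, with $T$ polynomial of degree $j$, raises the level by at most $j$.

\begin{lemma}\label{vanishing}
Assume that $P$ is projective.
\begin{itemize}
\item[(a)] $\cO_P$ has level $\le0$.
\item[(b)] Let $L$ be a left $A$-module such that $\wt L$ is a subbundle of a trivial bundle, with quotient $\cQ$. Then tensoring by $\cQ$ or by $(\det\wt L)^{-1}$ does not raise the level.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z\subset P\times U$ be the total space of $\wt A$. The projection $\pi:Z\to U$ is proper, and it is an isomorphism over $U^\circ$. Both varieties are smooth, so $R\pi_*\omega_Z=\omega_U$. Therefore
\[\bigoplus_{j\ge0}H^q\big(P,\omega_P\otimes\det\wt A^*\otimes\Sym^j\wt A^*\big)=H^q(Z,\omega_Z)=H^q(U,\omega_U),\]
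compatibly with the scaling action of $\CC^*$. The $j$-th summand has weight $j+\dim A$, while all weights on the right are at least $\dim U$. By Serre duality, $\det\wt A\otimes\Sym^j\wt A$ has no cohomology for $j<p$.

Let $T$ be polynomial of degree $j<p$. For $w\in T$, the polynomial map $a\mapsto aw$ defines an equivariant linear map $\Sym^jA\to T$ whose image contains $w$. So there is an exact sequence
\[0\to T'\to(\Sym^jA)^{\oplus m}\to T\to0,\]
in which $T'$ is again polynomial of degree $j$. Hence $H^q(\det\wt A\otimes\wt T)\cong H^{q+1}(\det\wt A\otimes\wt{T'})$ for all $q$. Repeating this $p+1$ times shows that these groups vanish. If $j\ge p$, then $H^q=0$ for $q>j$ because $\dim P=p$.

(b) For $\cQ$, tensor $0\to\wt L\to\cO_P^{m}\to\cQ\to0$ by $\det\wt A\otimes\cG\otimes\wt T$ and take cohomology. The line bundle $(\det\wt L)^{-1}=\det\cQ$ is a direct summand of a tensor power of $\cQ$.
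\end{proof}

The third lemma converts vanishing on $P$ into a bound for a virtual dimension.

\begin{lemma}\label{koszul}
Let $\bG$ be a quasi-smooth derived algebraic space of virtual dimension $v$, whose underlying reduced space is a smooth projective variety $P$. Let $x_1,\dots,x_c$ be global functions on $\bG$ whose classical zero scheme is $P$, and let $\bG_0$ be their derived zero locus. Then $\cB=\cH^1(\TT_{\bG_0}|_P)$ is a vector bundle, and
\[H^q\big(P,\omega_P\otimes\det\cB\otimes\Lambda^i\cB^*\big)\ne0\quad\text{for some }q,i\text{ with }q-i\ge v.\]
\end{lemma}

\begin{proof}
Locally, $\cO_{\bG_0}$ is the Koszul complex of functions on a smooth variety which generate the ideal of the smooth subvariety $P$. After a change of basis, these functions consist of part of a system of coordinates followed by $b$ zeros, where $b=\dim P-(v-c)$. So $\cB$ is locally free of rank $b$. Moreover, the universal derivation identifies $\cH^{-1}(\cO_{\bG_0})$ with $\cB^*$, and multiplication identifies $\Lambda^l\cB^*$ with $\cH^{-l}(\cO_{\bG_0})$.

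The complex $R\Gamma(\bG,\cO_{\bG})$ is bounded, the $x_i$ act nilpotently on its cohomology, and its $H^0$ contains $1\ne0$. Suppose that an endomorphism of a bounded complex is nilpotent on cohomology. It then has a non-zero kernel on the lowest non-zero cohomology group, so its cone has non-zero cohomology one degree lower. Applying this to $x_1,\dots,x_c$ in turn, we find that $R\Gamma(\bG_0,\cO_{\bG_0})$ has non-zero cohomology in some degree $\le-c$. By the hypercohomology spectral sequence, $H^j(P,\Lambda^l\cB^*)\ne0$ for some $j,l$ with $l-j\ge c$. Serre duality gives the result with $q=\dim P-j$ and $i=b-l$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be any smooth projective surface and $H$ any ample divisor. Let $r\ge2$, let $c_1,c_2$ be arbitrary, and let $k\ge\max\{1,\chi\}$. For $E\in W^k$, put $\varepsilon=0$ if $k<r$ or if $E$ is not generically generated by its global sections, and put $\varepsilon=p_g$ otherwise. Then
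\[\dim_EW^k\ \ge\ \rho^k-(k-1)t-\varepsilon .\]
In particular, every irreducible component of $W^k$ has dimension at least $\rho^k-(k-1)t-p_g$, and at least $\rho^k-(k-1)t$ if $k<r$.
\end{theorem}

\begin{proof}
The last assertion follows from the first by choosing $E$ on only one component. Fix $E\in W^k$ and a vector space $V$ of dimension $k$. Since $E$ is stable and has a section, $\mu:=\mu(E)>0$.

Call a subsheaf $N\subset V\otimes\cO_X$ {\em admissible} if there is an injective linear map $V\to H^0(E)$ such that the induced map $V\otimes\cO_X\to E$ kills $N$. The zero subsheaf is admissible. Put
\[\theta(N)=\deg N-(\mu-KH)\rk N,\qquad A(N)=\{a\in\End V\mid aN\subset N\}.\]
The function $\theta$ takes values in $\frac1r\mathbb Z$, and it is bounded above since $\deg N\le0$. Choose an admissible $N$ for which
\[\big(\theta(N),\ \rk N,\ \dim A(N)\big)\]
is lexicographically maximal. Saturation preserves admissibility and decreases none of these numbers, so we may assume that $N$ is saturated. Note that $n:=\rk N\le k-1$. Set
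\[A=A(N),\qquad F=\big((V\otimes\cO_X)/N\big)^{**},\qquad U=\Hom(F,E).\]
Then $F$ is a vector bundle on which $A$ acts, and $U$ is a right $A$-module. As $E$ is locally free, $U$ is the space of linear maps $V\to H^0(E)$ which kill $N$. Let $U^\circ\subset U$ be the non-empty open set of those which are injective on $V$, and let $P=U^\circ/A^\times$ be as above.

\claim1 The Harder-Narasimhan slopes of $N$ lie in $[\mu-KH,0]$. For every $\phi:F\to E$ in $U^\circ$ we have $\Hom(E,(\ker\phi)(K))=0$.

\pclaim1 The slopes are $\le0$ because $N\subset V\otimes\cO_X$. If $N$ had a quotient of slope $<\mu-KH$, the kernel would be admissible with larger $\theta$.

Let $0\ne G\subset\ker\phi$. The preimage $N'$ of $G$ in $V\otimes\cO_X$ is admissible, and $N'/N$ has the same rank and degree as $G$. Since $\rk N'>\rk N$, maximality forces $\theta(N')<\theta(N)$. This means that $\mu(G)<\mu-KH$. As $E(-K)$ is stable of slope $\mu-KH$, it has no non-zero map to $\ker\phi$.

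\claim2 $P$ is projective.

\pclaim2 Let $u(z)$ be a $\CC((z))$-point of $U^\circ$. We must show that the limit of $u(z)A$ at $z=0$ lies in $P$. Write $u(z)=\psi(z)g(z)$, where $g(z)$ is a $\CC((z))$-point of $GL(V)$, $\psi(z)\in\Hom(V,H^0(E))[[z]]$, and $\psi(0)$ is injective. Let $N_0$ be the limit of $g(z)N$ in the Quot scheme of $V\otimes\cO_X$. Since $\psi(z)$ kills $g(z)N$, the map $\psi(0)$ kills $N_0$. So $N_0$ is admissible, and it has the same rank and degree as $N$.

The $GL(V)$-orbit of a subsheaf $N'$ has dimension $k^2-\dim A(N')$. By maximality, the orbit of $N_0$ has dimension at least that of the orbit of $N$. It lies in the closure of the latter, so the two orbits coincide. The orbit map is smooth, and hence $g(z)N=g'(z)N$ for some $\CC[[z]]$-point $g'(z)$ of $GL(V)$. Now $u'=\psi g'$ is a $\CC[[z]]$-point of $U^\circ$, and $u=u'\cdot(g'^{-1}g)$, where $g'^{-1}g$ is a $\CC((z))$-point of $A^\times$. The limit is therefore $u'(0)A\in P$.

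\medskip
Choose a point $x\in X$ at which $N$ is a subbundle. The fibre $N_x\subset V$ is a left $A$-submodule. Since $k\ge\chi$, we can form the left module
\begin{equation}\label{L}
L=V^{\oplus(k-\chi)}\oplus N_x^{\oplus t},\qquad\dim L=k(k-\chi)+nt .
\end{equation}
The map $(u,w)\mapsto u(w)$ makes $\wt V$ a subbundle of $H^0(E)\otimes\cO_P$. So $\wt L$ is a subbundle of a trivial bundle.

\claim3 For every idempotent $e\in A$,
\[\chi(eF,E)-\dim Ae+\dim eL\ge0 .\]

\pclaim3 Put $k'=\dim eV$ and $n'=\rk eN$, so that $\dim eL=k'(k-\chi)+n't$. The sheaf $eN$ is a direct summand of $N$. By Claim 1, each of its Harder-Narasimhan factors satisfies $0<y\le KH$ in the notation of Lemma \ref{bog}. Thus $\chi(eN,E)\le n'(k+1+t+\frac1k)$. The left side is an integer and $n'<k$, so $\chi(eN,E)\le n'(k+1+t)$. The bundle $eF$ contains $(eV\otimes\cO_X)/eN$ with a quotient of finite length, and each unit of length contributes $r$ to $\chi(-,E)$. Hence
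\begin{equation}\label{chiF}
\chi(eF,E)\ge k'\chi-n'(k+1+t).
\end{equation}

Let $\mathbb K$ be the function field of $X$. Since $U^\circ\ne\emptyset$, the space $V$ embeds in the generic fibre $F_\eta$. An element of $Ae$ is thus determined by the $\mathbb K$-linear map $g:eF_\eta\to F_\eta$ that it induces, and $g(eV)\subset V$. Choose a basis $v_1,\dots,v_s\in eV$ of $eF_\eta$, where $s=k'-n'$. Let $V_j\subset\mathbb K$ be the complex vector space of $j$-th coordinates of the vectors in $eV\cap(\mathbb Kv_1+\dots+\mathbb Kv_j)$. Then $1\in V_j$ and $\sum_j\dim V_j=k'$. If $g$ kills $v_1,\dots,v_{j-1}$, then $g(v_j)$ belongs to
\[D_j=\{w\in F_\eta\mid V_jw\subset V\}.\]
The multiplication $V_j\times D_j\to V$ has no zero divisors. Hopf's lemma on such bilinear maps \cite[Ch.~III]{ACGH} gives $\dim D_j+\dim V_j-1\le k$, and this also holds if $D_j=0$. Summing over $j$, we get
\begin{equation}\label{hopf}
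\dim Ae\le s(k+1)-k'=kk'-n'(k+1).
\end{equation}
The claim follows from (\ref{chiF}) and (\ref{hopf}).

\medskip
Consider now the left $A$-modules $L_i=\Ext^i(F,E)^*$.

\claim4 There are $\bG$ and $x_1,\dots,x_c$ as in Lemma \ref{koszul}, with underlying variety $P$ and virtual dimension
\[v=d-\varepsilon-\dim_EW^k+\chi(F,E)-\dim A,\]
such that, for some $b_0$, there is an exact sequence of vector bundles
\begin{equation}\label{Bseq}
0\to\wt L_2\to\cO_P^{b_0}\to\cB^*\to\wt L_1\to0 .
\end{equation}

\pclaim4 Let $\bM$ be the derived stack of stable bundles with the given invariants. Its tangent complex at $E$ is $R\Hom(E,E)[1]$. If $k<r$, or if $E$ is not generically generated by its sections, we replace $\bM$ by its fibre product with the classical Picard stack over the derived Picard stack. The classical Picard stack is smooth, and the tangent map of the determinant is the trace \cite[\S3]{STV}. So this operation leaves the classical stack unchanged, and it replaces the obstruction space $Ob=\Ext^2(E,E)$ by its trace free part. In both cases $\bM$ is quasi-smooth of virtual dimension $d-\varepsilon-1$.

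Choose an affine derived scheme $\bS$, a smooth map $\bS\to\bM$ of some relative dimension $m$, and a point $0\in\bS$ over $E$. Let $\bY\to\bS$ be the derived scheme of pairs $(s,\phi:F\to E_s)$, that is, the total space of the perfect complex with fibres $R\Hom(F,E_s)$. Let $\bY^\circ\subset\bY$ be the open subset where $V\to H^0(E_s)$ is injective. Its classical fibre over $0$ is $U^\circ$. At a point $(0,\phi)\in\bY^\circ$, the triangle $R\Hom(F,E)\to\TT_\bY\to\TT_\bS$ gives an exact sequence
\[Ob\xrightarrow{\ \circ\phi\ }\Ext^2(F,E)\to H^2(\TT_{\bY,(0,\phi)})\to0 .\]

We check that the first map is surjective. The map $\Ext^2(E,E)\to\Ext^2(F,E)$ is Serre dual to
\[\Hom(E,F(K))\to\Hom(E,E(K)),\]
which is injective by Claim 1. In the trace free case, $\phi$ has rank less than $r$. The image of the last map then meets $H^0(K)\cdot\mathrm{id}_E$ only in $0$, so the trace free part already surjects. Hence $\bY^\circ$ is quasi-smooth along $U^\circ$, of virtual dimension
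\begin{equation}\label{vdY}
m+d-\varepsilon-1+\chi(F,E).
\end{equation}

The stack of stable bundles is a $\CC^*$-gerbe over $M_H$. So the preimage of $W^k$ in $\bS$ has dimension $w=m-1+\dim_EW^k$ at $0$. After shrinking $\bS$, there are $w$ functions whose only common zero on this preimage is $0$. Let $\bS'\subset\bS$ be their derived zero locus. Then $\bY^\circ\times_\bS\bS'$ is supported on $U^\circ$, so it is quasi-smooth. The group $A^\times$ acts freely on it through its action on $F$. We let $\bG$ be the quotient; by (\ref{vdY}) it has virtual dimension $v$.

Let $x_1,\dots,x_c$ generate the maximal ideal of $0$, and let $\bS_0\subset\bS'$ be their derived zero locus. Their classical zero scheme in $\bG$ is $U^\circ/A^\times=P$. The classical scheme underlying $\bS_0$ is a reduced point, so $\TT_{\bS_0,0}$ is a vector space, say of dimension $b_0$, placed in degree $1$. Restrict the tangent triangle of $\bY^\circ\times_\bS\bS_0\to\bS_0$ to $U^\circ$. Its cohomology sequence is $A^\times$-equivariant and descends to
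\[0\to\wt L_1^*\to\cB\to\cO_P^{b_0}\to\wt L_2^*\to0,\]
where the last map is onto by quasi-smoothness. Dualizing gives (\ref{Bseq}) and proves the claim.

\medskip
We now put the claims together. Let $A^\vee$ be the left module dual to the right module $A$. The tangent bundle of $P$ is the quotient of $\wt L_0^*$ by the bundle associated with the conjugation action of $A^\times$ on $A$. The determinant of conjugation by $g$ is that of left multiplication by $g$ divided by that of right multiplication by $g$. Hence $\omega_P=\det\wt L_0\otimes\det\wt A\otimes(\det\wt{A^\vee})^{-1}$.

In the Grothendieck group of left $A$-modules, consider the class
\[[L_0]-[L_1]+[L_2]-[A^\vee]+[L].\]
The coefficient of the simple module attached to a primitive idempotent $e$ is $\chi(eF,E)-\dim Ae+\dim eL$. By Claim 3, this class is therefore the class of a module $L'$, and
\[\dim L'=\chi(F,E)-\dim A+\dim L.\]
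Taking determinants and using (\ref{Bseq}), we obtain
\[\omega_P\otimes\det\cB\cong\det\wt A\otimes\det\wt{L'}\otimes(\det\wt L)^{-1}.\]

By Claim 2, Lemma \ref{vanishing} applies. It shows that $\det\wt{L'}\otimes(\det\wt L)^{-1}$ has level $\le\dim L'$. By (\ref{Bseq}), $\cB^*$ is an extension of $\wt L_1$ by $\cO_P^{b_0}/\wt L_2$, so tensoring by $\cB^*$ raises the level by at most one. Since $\Lambda^i\cB^*$ is a direct summand of $(\cB^*)^{\otimes i}$, we get
\[H^q\big(P,\omega_P\otimes\det\cB\otimes\Lambda^i\cB^*\big)=0\qquad\text{for }q-i>\dim L'.\]
Lemma \ref{koszul} now gives $v\le\dim L'$. By Claim 4, this says that
\[\dim_EW^k\ge d-\varepsilon-\dim L .\]
The theorem follows from (\ref{L}) and $n\le k-1$.
\end{proof}

\begin{corollary}\label{uniform}
Let $k\ge\max\{1,\chi\}$, and assume that $k=1$ or $\Delta\ge\Delta_0$. Then every irreducible component of $W^k$ has dimension at least $\rho^k$ if $k<r$, and at least $\rho^k-p_g$ if $k\ge r$.
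\end{corollary}

\begin{proof}
In both cases $(k-1)t=0$.
\end{proof}

If $K$ is numerically proportional to $H$, the condition $\Delta\ge\Delta_0$ is simply $\Delta\ge\chi(\cO_X)$. For larger discriminant we recover (\ref{CM}) itself, except for one value of $k$.

\begin{corollary}\label{large}
There is a constant $\Delta_1=\Delta_1(X,H,r)$ with the following property. If $\Delta\ge\Delta_1$ and $k\ge\max\{1,\chi\}$, then every irreducible component of $W^k$ has dimension at least
\[\dim M_H-k(k-\chi)\ \text{ if }k\ne r,\qquad \dim M_H-k(k-\chi)-p_g\ \text{ if }k=r.\]
\end{corollary}

\begin{proof}
All constants below depend only on $(X,H,r)$. By O'Grady's theorem (\cite{OG}, \cite[Theorem 9.3.3]{HL}), $M_H$ has pure dimension $d$ once $\Delta$ exceeds a constant. In view of Corollary \ref{uniform} and \cite[Corollary 2.8]{CM}, we may assume that $k>r$ and $0<\mu<KH$. The Le Potier-Simpson estimate \cite[\S3.3]{HL} then bounds $h^0(E)$ by a constant $C_1$.

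Let $E\in W^k$ and let $V\subset H^0(E)$ have dimension $k$. Let $N\ne0$ be the whole kernel of $V\otimes\cO_X\to E$, and let $F\subset E$ be the double dual of the image. Since $\deg N=-\deg F\ge-r\mu$, the Harder-Narasimhan slopes of $N$ lie in $[-rKH,0]$. By Lemma \ref{bog}, there is a constant $C_2$ with $\chi(N,E)\le r\rk(N)(C_2-\Delta)$. So $\chi(F,E)\ge k\chi+r(\Delta-C_2)$ for $\Delta\ge C_2$.

Form $\bY^\circ$ for this $F$ as in Claim 4, with $Ob=\Ext^2(E,E)$. It is quasi-smooth at the inclusion $F\subset E$, so its dimension there is at least $m+d-p_g-1+\chi(F,E)$. It maps to the preimage of $W^k$, and its fibre over $0$ has dimension $\dim\Hom(F,E)\le C_1^2$. Therefore
\[\dim_EW^k\ge d+k\chi+r(\Delta-C_2)-p_g-C_1^2,\]
which exceeds $\rho^k$ once $\Delta$ exceeds a constant.
\end{proof}

\begin{remark}
For small discriminant, $d$ cannot be replaced by $\dim M_H$ in Theorem \ref{main}. Let $X$ be the product of a curve of genus $g\ge2$ and an elliptic curve, with a product polarization. Consider the bundles $G\boxtimes\eta$, where $G$ is stable of rank $2$ and degree $1$ and $\eta$ is a line bundle of degree $0$. They are stable, they have $\chi=0$, and by the K\"unneth formula they form a smooth open subset of $M_H$ of dimension $4g-2$. Such a bundle has a section exactly when $\eta$ is trivial and $G$ is a non-split extension of a line bundle of degree $1$ by $\cO$. So $W^1$ has dimension $2g-1$ there. Its codimension is $2g-1$, whereas $k(k-\chi)=1$.
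\end{remark}

\section{Brill-Noether loci of less than the expected dimension}

In this section we show that both correction terms of Theorem \ref{main} occur. To prove stability we use a curve of minimal degree, as in \cite{Yo}, together with the following remark.

\begin{remark}\label{anti}
If $0\ne G\subset\cO_X^m$ is locally free and $H^0(G)=0$, then $-c_1(G)$ is the class of a non-zero effective divisor. Indeed, a general projection $G\to\cO_X^{\rk G}$ is injective and is not an isomorphism, so its determinant vanishes on such a divisor.
\end{remark}

The term $p_g$ is attained by bundles of Lazarsfeld-Mukai type \cite{Lz}.

\begin{proposition}\label{pg}
Let $X$ be the blow-up of any smooth projective surface at a point, with exceptional curve $C$, and let $H$ be ample with $HC=1$. For every $r\ge2$ and all $l\gg0$, the locus $W^r\subset M_{X,H}(r;C,l)$ has a component of dimension
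\[\rho^r-p_g=\dim M_H-r(r-\chi)-p_g.\]
\end{proposition}

\begin{proof}
Write $\cO_C(l)$ for the line bundle of degree $l$ on $C\cong\PP^1$. Choose $r$ independent sections which generate it, and define $E$ by
\[0\to E^*\to\cO_X^r\to\cO_C(l)\to0 .\]
Then $H^0(E^*)=0$ and $\deg E^*=-1$. By Remark \ref{anti}, every non-zero saturated subsheaf of $E^*$ has degree $\le-1$. So $E$ is stable. The dual sequence
\[0\to\cO_X^r\to E\to\cO_C(-l-1)\to0\]
gives $c_1(E)=C$, $c_2(E)=l$, $h^0(E)=r$ and $\chi=r\chi(\cO_X)-l$. Substituting in Definition \ref{numbers}, we find $\rho^r=r(l+1-r)+p_g$.

A bundle $E'\in W^r$ near $E$ has exactly $r$ independent sections, and they are generically independent. Their determinant vanishes on an effective divisor numerically equivalent to $C$, which must be $C$. So the cokernel of $E'^*\to\cO_X^r$ is a line bundle on $C$, necessarily of degree $l$. Thus $E'$ arises as above from an $r$-dimensional subspace of $H^0(\cO_C(l))$, and $\dim_EW^r\le r(l+1-r)$. Corollary \ref{large} gives the opposite inequality.
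\end{proof}

We turn to the term $(k-1)t$. Fix $k\ge2$, and let $\overline X\subset\PP^1\times\PP^2$ be a surface of bidegree $(k+2,4)$. We consider two cases.
\begin{itemize}
\item[(I)] $\overline X$ has one node and no other singularity. We let $X$ be its minimal resolution, $C$ the exceptional curve, and $H=mK-C$ with $m\ge3$.
\item[(II)] $X=\overline X$ is smooth and contains a line $C\subset\{pt\}\times\PP^2$. We let $H=K$.
\end{itemize}
Let $f$ and $h$ be the pull-backs to $X$ of $\cO(1,0)$ and $\cO(0,1)$. In both cases
\[K=kf+h,\quad h^1(\cO_X)=0,\quad p_g=3k+3,\quad h^0(jf)=j+1\ \ (j\ge0).\]
The curve $C$ lies in a member of the pencil $|f|$ of plane quartics, and it has minimal $H$-degree among the curves on $X$. This is clear in case (II). In case (I), $K-C$ is base point free, so $H=(m-1)K+(K-C)$ is ample and has degree at least $m-1\ge2=HC$ on every other irreducible curve.

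\begin{theorem}\label{sharp}
Let $k\ge2$ and $u\ge0$ be integers, and let $r$ be sufficiently large.
\begin{itemize}
\item[(i)] In case (I), for $m\gg0$, there are Chern classes with $\chi<0$ and $t=u$ such that $W^k$ has a generically smooth component of dimension exactly $\rho^k-(k-1)t$.
\item[(ii)] In case (II), there are Chern classes with $\chi<0$ and $\Delta\ge\Delta_0-(k+u+2)/r$ such that $W^k$ has a component of dimension at most $\rho^k-(k-1)u$.
\end{itemize}
In particular, for the polarized surface of case (II), Corollary \ref{uniform} becomes false if $\Delta_0$ is replaced by any smaller constant.
\end{theorem}

\begin{proof}
We use the same construction in both cases. Choose a general finite set $Y\subset X$, independent of $m$ and $r$, and so large that
\begin{equation}\label{Y}
H^0\big(I_{Y\setminus\{y\}}(K+2h)\big)=0\quad\text{for all }y\in Y
\end{equation}
and no curve of $K$-degree less than $2hK$ contains $Y$. Then every curve containing $Y$ has $H$-degree at least $hH$; in case (I) this holds because $2(m-1)hK\ge m\,hK=hH$. By (\ref{Y}), the Cayley-Bacharach condition \cite[Theorem 5.1.1]{HL} holds, and we get a vector bundle
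\[0\to\cO_X(-h)\to E_1\to J\to0,\qquad J=I_Y(h-C).\]
We also take $Y$ large enough that $\chi(E_1(K))<0$. By (\ref{Y}),
\[h^0(E_1^*(K))=h^0(E_1(K+C))=h^0(kf+C)\le k+2<p_g .\]

Choose general finite sets $Z_1,\dots,Z_{r-2}$, each with $p_g$ or $p_g+1$ points, and put $Q=\bigoplus_iI_{Z_i}$. Take a general extension
\[0\to E_1\to E_0\to Q\to0,\]
and set
\[G=E_0/\cO_X(-h),\qquad E=E_0(K-f).\]
We have $\chi(I_{Z_i}(K))=p_g+1-|Z_i|\in\{0,1\}$. So, for $r$ large, we can choose the cardinalities of the $Z_i$ in such a way that
\begin{equation}\label{chiEf}
\chi(E(f))=\chi(E_0(K))=k+1+u .
\end{equation}
Restricting to a smooth member of $|f|$, we get $\chi=\chi(E)=k+1+u-2r<0$.

\claim1 $G$ is locally free at the points of the $Z_i$, and $E_0$ is a stable vector bundle.

\pclaim1 In the exact sequence
\[\Ext^1(I_{Z_i},E_1)\to\bigoplus_{z\in Z_i}E_1|_z\to H^2(E_1),\]
the second map is dual to the evaluation of sections of $E_1^*(K)$ on $Z_i$. For $z\in Z_i$, no non-zero section vanishes on $Z_i\setminus\{z\}$, since $h^0(E_1^*(K))<|Z_i|$. So $\Ext^1(I_{Z_i},E_1)$ surjects onto each $E_1|_z$, and a general class has non-zero image in each $J|_z$. Hence $G$ and $E_0$ are locally free at these points. Elsewhere $E_0$ is an extension of locally free sheaves.

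A line bundle contained in $E_1$ either maps into $\cO_X(-h)$ or has the form $\cO_X(h-C-D)$, where $D$ is a curve containing $Y$. So it has degree $\le-CH=\deg E_1$. Let $S\subset E_0$ be saturated with $0<\rk S<r$. If $S\cap E_1\ne0$, then $\deg S\le-CH$, because subsheaves of $Q$ have degree $\le0$. If $S\cap E_1=0$, then $S$ embeds in $Q$ and $H^0(S)=0$. Again $\deg S\le-CH$, by Remark \ref{anti} and the minimality of $CH$. In both cases $\mu(S)<-CH/r=\mu(E_0)$.

\claim2 $H^0(G(K))=0$ and $\dim\Ext^2(G,E_0)\le p_g$.

\pclaim2 The sheaf $G$ is an extension of $Q$ by $J$. We have $H^0(J(K))=0$ by (\ref{Y}), and $H^0(Q(K))=0$ because $|Z_i|\ge p_g$. This proves the first assertion.

Let $\psi\in\Hom(E_0,G(K))=\Ext^2(G,E_0)^*$. Since $\Hom(E_1,Q(K))=0$, the map $\psi$ sends $E_1$ to $J(K)$. It kills $\cO_X(-h)$ by (\ref{Y}). So it induces an element of $\Hom(J,J(K))=H^0(K)$. If this element is zero, then $\psi$ factors through $Q$. But $\Hom(I_{Z_i},G(K))=H^0(G(K))=0$, as $G$ is locally free along $Z_i$. Hence $\Hom(E_0,G(K))$ embeds in $H^0(K)$.

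\claim3 $h^0(E)=k$, and the tangent space $T$ of $W^k$ at $E$ has dimension at most $\rho^k-(k-1)u$.

\pclaim3 By Claim 2, $H^0(E(jf))=H^0((k-1+j)f)$ for all $j\le1$. In particular, $V=H^0(E)$ has dimension $k$. For the determinantal scheme structure \cite{Nu}, the space $T$ is then the kernel of the cup product $\Ext^1(E,E)\to V^*\otimes H^1(E)$. Pulling back the dual evaluation sequence of $\cO_{\PP^1}(k-1)$ and tensoring by $E$, we get
\begin{equation}\label{pencil}
0\to E_0(h)\to V^*\otimes E\to E(f)^{\oplus(k-1)}\to0 .
\end{equation}
The spaces of sections of the three terms have dimensions $1$, $k^2$ and $(k-1)(k+1)$. So $H^1(E_0(h))\to V^*\otimes H^1(E)$ is injective, and $T$ is the kernel of $\Ext^1(E_0,E_0)\to H^1(E_0(h))$.

Now apply $\Hom(-,E_0)$ to $0\to\cO_X(-h)\to E_0\to G\to0$. Since $E_0$ is simple and $h^0(E_0(h))=1$, we find $\Hom(G,E_0)=0$ and $T\cong\Ext^1(G,E_0)$. Using Claim 2, (\ref{pencil}) and (\ref{chiEf}),
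\begin{align*}
\dim T&\le p_g-\chi(G,E_0)=d-1+\chi(E_0(h))\\
&=d-1+k\chi-(k-1)(k+1+u)=\rho^k-(k-1)u .
\end{align*}

\medskip
It remains to compute the discriminant. Since $c_1(E_0)=-C$, Riemann-Roch and (\ref{chiEf}) give
\[r(\chi(\cO_X)-\Delta)=k+1+u+\frac{KC}2-\frac{C^2}{2r}.\]
In case (II) we have $\Delta_0=\chi(\cO_X)$, $KC=1$ and $C^2=-3$, which proves (ii). The last assertion of the theorem follows by taking $u=1$ and letting $r$ grow.

In case (I) we have $KC=0$ and $C^2=-2$, and $\Delta_0$ decreases to $\chi(\cO_X)$ as $m\to\infty$. So, for $r>k$ and $m\gg0$,
\[k+1+u<r(\Delta_0-\Delta)\le k+1+u+\tfrac1k,\]
that is, $t=u$. Theorem \ref{main} and Claim 3 now show that $W^k$ is smooth at $E$, of dimension $\rho^k-(k-1)t$.
\end{proof}

\begin{remark}
The two correction terms are attained in separate examples. We do not claim that they are attained simultaneously, nor that $p_g$ is the best correction for $k>r$.
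\end{remark}

\section{Brill-Noether loci in higher dimension}

Since $\Delta\ge0$, the corrections in Theorem \ref{main} are bounded in terms of $X$, $H$, $r$ and $k$, and they vanish for $k=1$. In this section we show that nothing similar holds in higher dimension, even at unobstructed points of the moduli space.

We use 't Hooft instanton bundles, which also appear in \cite[\S4]{CM}. They are the stable bundles on $\PP^3$ given by extensions
\[0\to\cO_{\PP^3}\to E\to I_Y(2)\to0,\]
where $Y$ is a union of $l$ disjoint lines. If $l\ge4$ and the lines are general, then $h^0(E)=1$ and $\chi(E)=11-3l$. Moreover $\Ext^2(E,E)=0$ and $\dim\Ext^1(E,E)=8l-11$ \cite[\S4]{Ha}. A section of a nearby bundle again vanishes on $l$ disjoint lines, so $\dim_EW^1=4l+(l-1)=5l-1$.

\begin{proposition}
For every $n\ge3$ there is a smooth polarized variety $(X,H)$ of dimension $n$ with the following property. For every $c$ there is a stable rank two bundle $E'$ on $X$ with $h^0(E')=1$, $\chi(E')=0$ and $\Ext^2(E',E')=0$, such that $W^1$ has codimension greater than $c$ in $M_H$ at $E'$.
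\end{proposition}

\begin{proof}
First let $n=3$. Let $\pi:X\to\PP^3$ be the blow-up of a point $o$, with exceptional divisor $D$. Let $h$ be the pull-back of the class of a plane, and let $H=2h-D$. Take a positive integer $m\equiv6\pmod 9$. Then $\binom m3\equiv2\pmod3$, so we can define $l$ by $3l=11+2\binom m3$. Let $E$ be a general 't Hooft bundle as above. By the Grauert-M\"ulich theorem, after moving $E$ by an automorphism of $\PP^3$, we may assume that it restricts to $\cO(1)^2$ on a general line through $o$. Put
\[E'=\pi^*E\otimes\cO_X(mD).\]

Suppose that $\cO_X(ah+bD)\subset\pi^*E$. The stability of $E$ gives $a\le0$. Restricting to the strict transform of a general line through $o$ gives $a+b\le1$. Hence
\[(ah+bD)H^2=4a+b\le1<4=\tfrac12c_1(\pi^*E)H^2,\]
and $E'$ is stable.

We have $\Ext^i(E',E')=\Ext^i(E,E)$ for all $i$. So pulling back and twisting by $mD$ identifies the germs of the two moduli spaces at $E$ and $E'$. It preserves $h^0$, because $\pi_*\cO_X(mD)=\cO_{\PP^3}$. Thus $W^1$ has codimension $(8l-11)-(5l-1)=3l-10$ at $E'$, and this tends to infinity with $m$. On the other hand, $\pi^*E$ is trivial on $D\cong\PP^2$, so
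\[\chi(E')=\chi(E)+2\sum_{j=1}^m\chi(\cO_{\PP^2}(-j))=11-3l+2\binom m3=0 .\]

For $n>3$, pull $E'$ back to $X\times\PP^{n-3}$, with the product polarization. This preserves stability, cohomology and the groups $\Ext^i(E',E')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\em Geometry of algebraic curves I}, Springer, 1985.

\bibitem{BW} N. Budur and B. Wang, {\em Cohomology jump loci of differential graded Lie algebras}, Compos. Math. 151 (2015); arXiv:1309.2264.

\bibitem{CHN} I. Coskun, J. Huizenga and H. Nuer, {\em The Brill-Noether theory of the moduli spaces of sheaves on surfaces}, arXiv:2306.11033.

\bibitem{CMT} L. Costa and I. Mac\'ias Tarr\'io, {\em Brill-Noether theory of stable vector bundles on ruled surfaces}, arXiv:2401.11578.

\bibitem{CM} L. Costa and R.M. Mir\'o-Roig, {\em Brill-Noether theory for moduli spaces of sheaves on algebraic varieties}, Forum Math. 22 (2010); arXiv:0807.3232.

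\bibitem{GK} S. Geiger and A. Kretschmer, {\em On the Brill-Noether theory of sheaves on regular surfaces}, arXiv:2609.06824.

\bibitem{GLL} B. Gould, Y. Liu and D. Woo-Hyung, {\em Higher rank Brill-Noether theory on $\PP^2$}, arXiv:2201.02906.

\bibitem{Ha} R. Hartshorne, {\em Stable vector bundles of rank 2 on $\PP^3$}, Math. Ann. 238 (1978).

\bibitem{He} M. He, {\em Espaces de modules de syst\`emes coh\'erents}, Internat. J. Math. 9 (1998).

\bibitem{HL} D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{La} A. Lascoux, {\em Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. 30 (1978).

\bibitem{Lz} R. Lazarsfeld, {\em Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem{Li} Y. Lin, {\em Moduli spaces of stable pairs}, Pacific J. Math. 294 (2018); arXiv:1512.03091.

\bibitem{Mo} T. Mochizuki, {\em Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

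\bibitem{Nu} B. Nugent, {\em Moduli of very ample line bundles}, arXiv:2405.17689.

\bibitem{OG} K. O'Grady, {\em Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996).

\bibitem{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, {\em Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015); arXiv:1102.1150.

\bibitem{TV} B. To\"en and G. Vezzosi, {\em Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008).

\bibitem{Yo} K. Yoshioka, {\em Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. 515 (1999).

\end{thebibliography}

\end{document}
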